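\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\bm x}
\newcommand{\ii}{{\rm i}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\begin{document}

\title[Stacking disorder through explicit necks]{Stacking disorder in minimal surfaces\\ through explicit necks}
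\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Traizet that produces embedded minimal surfaces in $T\times\R$ from infinitely many copies of a flat torus $T$ joined by catenoidal necks. The necks are given by a closed formula, and all have the same flux. What remains is a perturbation of the Poisson equation on each copy of $T$, coupled weakly to the two adjacent copies. One application of the Implicit Function Theorem solves it. The weak coupling also shows that eventually periodic configurations give surfaces exponentially asymptotic to triply periodic ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Materials modelled on triply periodic minimal surfaces (TPMSs) can have planar defects, such as twinning, that destroy one of the three periods \cite{han,chen}. Chen and Traizet \cite{CT} proved that minimal surfaces with such defects exist. Their surfaces consist of infinitely many nearly horizontal tori, each joined to the next by a small neck, and the positions of the necks may be completely disordered.

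Their proof uses node opening \cite{T02,T08,MT,T13}. They construct a holomorphic 1-form on a varying Riemann surface of infinite genus and study its dependence on parameters. They then match its zeros with the zeros and poles of the Gauss map, and solve the period problem. Embeddedness uses Shiffman's theorem. The asymptotic behavior requires a second analysis in weighted spaces, together with compactness and uniqueness theorems for minimal annuli. We know of no other proof.

\medskip

The proof below needs none of these steps. Its main point is formula \eqref{eq:theta}. Given two harmonic functions with opposite logarithmic poles and the same linear term, this formula gives an exactly minimal neck of size $t$ between their scaled graphs. On a collar of \emph{fixed} radius, the error is analytic in $t^2$ and vanishes at $t=0$. So no differential equation has to be solved on a degenerating domain. The only operator to invert is the Laplacian of $T$, together with a $2\times2$ matrix. The sheets are parametrized by domains of $T$ itself, so their handles carry no period problem.

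\medskip

Several ingredients are borrowed. The theorems and the normalization of the flux are from \cite{CT}, and the use of differences of positions as variables is from \cite{MT}. The necks use the classical spinor form of the Weierstrass representation; see \cite{KS}. Modelling sheets on Green functions, solving modulo a finite-dimensional space, and controlling that space by flux are familiar from Kapouleas' doubling constructions \cite{K,KM}; see also \cite{CS}. Gluing exact solutions along their boundaries is the method of Mazzeo and Pacard \cite{MP}. In such work, necks with prescribed ends are usually obtained from weighted estimates, as in \cite{Kl,DHLS}, and our formula replaces that step. Continuing an arbitrary sequence of non-degenerate states from an uncoupled limit is a standard idea in lattice dynamics \cite{MA}.

From the literature we use only textbook facts. Besides elementary complex analysis and the Implicit Function Theorem in Banach spaces, these are the interior estimates for the minimal surface equation and the following consequence of Schauder theory \cite{GT}: for $0<\alpha<1$, each function in $C^{0,\alpha}(T)$ with mean zero is the Laplacian of a function in $C^{2,\alpha}(T)$, unique up to a constant.

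\subsection{Mathematical setting}

Let $T=\C/(\Z+\tau\Z)$ with $\Im\tau>0$, and let $x_3$ be the height in $T\times\R$. Following \cite{CT}, we call a surface $M\subset T\times\R$ \emph{stacked} if there are increasing heights $(h_k)_{k\in\Z}$ such that, for every $k$,
\begin{itemize}
\item $M\cap\{x_3=h_k\}$ is one smooth simple closed curve, null-homotopic in $T\times\{h_k\}$;
\item $M\cap\{h_{k-1}<x_3<h_k\}$ is homeomorphic to a torus minus two disks.
\end{itemize}
We identify $\C$ with $\R^2$. We write $\partial_1,\partial_2$ for the real partial derivatives, and $\partial=\frac12(\partial_1-\ii\partial_2)$.

\subsection{Definitions and main result}

Let $\zeta$ and $\sigma$ be the Weierstrass functions of the lattice. Let $\eta_1,\eta_2$ be the increments of $\zeta$ along $1,\tau$, and let $\xi$ be the $\R$-linear function with $\xi(1)=\eta_1$ and $\xi(\tau)=\eta_2$. By Legendre's relation $\eta_1\tau-\eta_2=2\pi\ii$,
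\[
G(z):=\zeta(z)-\xi(z)=\zeta(z)-\eta_1z+2\pi\ii\,\frac{\Im z}{\Im\tau}.
\]
This is a smooth odd function on $T\setminus\{0\}$, and $G(z)=1/z+O(|z|)$ near $0$. It is well known (see \cite{LW}) that $G$ is the derivative of a Green function. Indeed,
\[
\gamma(z)=\log|\sigma(z)|^2-\Re(\eta_1z^2)-2\pi\frac{(\Im z)^2}{\Im\tau}
\]
is even and has periodic gradient, so it is periodic. On $T$ it satisfies
\begin{equation}\label{eq:green}
\partial\gamma=G,\qquad \Delta\gamma=4\pi\delta_0-4\pi/\Im\tau.
\end{equation}

Let $(p_k)_{k\in\Z}$ be points of $T$, the intended positions of the necks. Their \emph{configuration} is the sequence $\bm q=(q_k)$ with $q_k=p_k-p_{k-1}$.

\begin{definition}[\cite{CT}]
The configuration is \emph{uniformly separated} if $\inf_k\dist(q_k,0)>0$. It is \emph{balanced} if $G(q_k)$ is a constant $c$ independent of $k$. It is \emph{non-degenerate} if $(v_k)\mapsto(dG(q_k)v_k)$ is an automorphism of $\ell^\infty$.
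\end{definition}

Here are the two main theorems of \cite{CT}, with the modes of convergence spelled out.

\begin{theorem}\label{thm:main}
Let $\bm q$ be uniformly separated, balanced and non-degenerate. There is a 1-parameter family $(M_t)_{0<t<\epsilon}$ of properly embedded stacked minimal surfaces in $T\times\R$, with heights $h_k(t)$ and points $(p_k(t),h_k(t))\in M_t$, that behaves as follows when $t\to0$.
\begin{enumerate}
\item For each $k$, $p_k(t)\to p_k$.
\item After translating $(p_k(t),h_k(t))$ to the origin and dilating by $1/t$, $M_t$ converges smoothly on compact sets to a catenoid with vertical axis.
\item $M_t$ converges to the foliation by horizontal tori. Precisely,
\[
h_k(t)-h_{k-1}(t)=4t\log(1/t)+O(t).
\]
Moreover, fix a small $\delta>0$. Over the complement of the disks of radius $\delta$ about $p_{k-1}(t)$ and $p_k(t)$, the surface $M_t\cap\{h_{k-1}<x_3<h_k\}$ is the graph of a function that is constant up to $O(t)$ in every $C^m$ norm.
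\end{enumerate}
Statements \textup{(b)} and \textup{(c)} are uniform in $k$.
\end{theorem}

\begin{theorem}\label{thm:tpms}
Let $\bm q,\bm q'$ satisfy the hypotheses of Theorem~\ref{thm:main}, and let $M_t,M'_t$ be the surfaces constructed from them, with $t$ small. Suppose that $\bm q$ is periodic and that $q'_k=q_k$ for $k\ge0$. Then $M_t$ lifts to a TPMS in $\R^3$, and $M'_t$ is exponentially asymptotic to a translate of $M_t$ as $x_3\to+\infty$.
\end{theorem}

\begin{remark}
As in \cite{CT}, the second theorem concerns the families produced by the proof of the first. We neither need nor prove that the two constructions give identical surfaces.
\end{remark}

Section~\ref{sec:examples} describes the admissible configurations. Sections~\ref{sec:construction} and~\ref{sec:tpms} prove the two theorems. Two short verifications, of the linearized operator and of the dependence on parameters, are postponed to Sections~\ref{sec:linear} and~\ref{sec:analytic}.

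\section{Examples}\label{sec:examples}

The examples in \cite{CT} are sequences drawn from finitely many solutions of $G(q)=c$ at which $dG$ is invertible. Every admissible configuration is of this kind. This will make our estimates uniform in $k$.

\begin{proposition}\label{prop:finite}
A uniformly separated, balanced, non-degenerate configuration takes only finitely many values.
\end{proposition}

\begin{proof}
Otherwise the values accumulate at a point $q\neq0$ with $G(q)=c$. Non-degeneracy, tested on sequences with one nonzero term, bounds $dG(q_k)^{-1}$ uniformly. So $dG(q)$ is invertible, and $q$ is an isolated solution of $G=c$. This is a contradiction.
\end{proof}

\begin{example}
Let $\tau=e^{\ii\pi/3}$. The rotation of order three preserves $\gamma$ and fixes the points $\pm(1+\tau)/3$. At these points the gradient of $\gamma$ therefore vanishes, and its Hessian is a multiple of the identity, nonzero by \eqref{eq:green}. So $q_k=\pm(1+\tau)/3$ is admissible for every choice of signs. A single change of sign is the twinning configuration of \cite{CT}.
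\end{example}

\section{Construction}\label{sec:construction}

We put $s=t^2$ and look for a map $F=(X,U)$ into $T\times\R$ such that $(X,tU)$ is minimal. Our formulas will make sense for all small real $s$. Constants denoted by $C$ or implied by $O(\cdot)$ are independent of $k$ and $s$.

\subsection{Parameters}

The set $\{G=c\}$ is compact in $T\setminus\{0\}$. Fix $r>0$ such that, for every $q$ in this set, the closed disks of radius $2r$ about $0$ and $q$ are embedded and disjoint. Put
\[
D=\{|z|\le r\},\qquad A=\{r/2\le|z|\le r\}.
\]
Fix $\alpha\in(0,1)$ and a smooth real function $\chi$ that equals $1$ on $D$ and is supported in $|z|<2r$. All auxiliary choices, here and below, are made once and for all in terms of $T$, $c$ and the point $q_k$. They do not otherwise depend on $k$ or on the configuration.

On the $k$-th copy of $T$, the lower neck will be attached at $0$ and the upper neck at $q_k$. Let $\rho(z)=\dist(z,\{0,q_k\})$ and $\Omega_k=\{\rho\ge r/2\}$. The model for $U$ is
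\[
V_k(z)=\gamma(z)-\gamma(z-q_k),
\]
which is harmonic away from $0$ and $q_k$. Define real Banach spaces
\begin{align*}
W_k&=\{u\in C^{2,\alpha}(T):\Delta u=0\text{ on }D\cup(q_k+D)\},\\
E_k&=\{(u,v)\in W_k\times\C: u(0)=0,\ \partial u(0)=\partial u(q_k)=0\}.
\end{align*}
The unknown is a sequence $\x=(x_k)$ with $x_k=(u_k,v_k)\in E_k$, small in the norm $\sup_k\|x_k\|$. The function $u_k$ corrects the height of the sheet, and $v_k$ moves its upper neck.

We have $\partial V_k(z)=G(z)-G(z-q_k)$, where $G$ is odd and $G(q_k)=c$. So for $z\in D$ we can write
\begin{equation}\label{eq:data}
\begin{aligned}
z\,\partial(V_{k+1}+u_{k+1})(z)&=1+cz+\psi_k^+(z),\\
-z\,\partial(V_k+u_k)(q_k+z)&=1-cz+\psi_k^-(z).
\end{aligned}
\end{equation}
The functions $\psi_k^\pm\in C^{1,\alpha}(D)$ are holomorphic in the interior and are $O(z^2)$. They are the data of the $k$-th neck.

\subsection{Opening the necks}

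We omit the index $k$ and write $\psi^\pm=\sum_{n\ge2}c_n^\pm z^n$. For small $s$, let $\lambda=1+O(s)$ be the complex solution near $1$ of
\begin{equation}\label{eq:lambda}
\lambda^2-s|c|^2\lambda^{-2}+\kappa=1,\qquad\text{where }\kappa=\sum_{n\ge2}s^nc_n^+\overline{c_n^-}.
\end{equation}
Set
\[
\phi^+(z)=\lambda+cz/\lambda+\psi^+(z),\qquad
\phi^-(z)=\bar\lambda-cz/\bar\lambda+\psi^-(z),\qquad z^*=s/\bar z.
\]
On the annulus $\cN=\{z\ne0:|s|/r\le|z|\le r\}$ define two 1-forms with values in $\C\times\R$:
\begin{equation}\label{eq:theta}
\theta^\pm=\left(\overline{\phi^\mp(z^*)}^{\,2}\,dz+\overline{\phi^\pm(z)}^{\,2}\,dz^*,\quad
\pm2\Re\Big(\phi^\pm(z)\,\overline{\phi^\mp(z^*)}\,\frac{dz}z\Big)\right).
\end{equation}
They describe the same neck, seen from above and from below.

\begin{proposition}\label{prop:neck}
For small $(s,\x)$, the forms $\theta^\pm$ are exact. At $s=0$,
\begin{equation}\label{eq:theta0}
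\theta^+=d\big(z,(V_{k+1}+u_{k+1})(z)\big),\qquad \theta^-=d\big(z,(V_k+u_k)(q_k+z)\big).
\end{equation}
For $s=t^2>0$, the involution $z\mapsto z^*$ pulls $\theta^-$ back to $\theta^+$. If $d(X,U)=\theta^+$, then $(X,tU)$ is a conformal minimal immersion of $\cN$. Its flux, that is, the integral along a circle $|z|=\mathrm{const}$ of the unit conormal pointing towards larger $|z|$, equals
\begin{equation}\label{eq:flux}
4\pi(-2s\bar c,\,t).
\end{equation}
\end{proposition}

\begin{proof}
Consider the holomorphic functions
\[
a=\overline{\phi^-(z^*)}=\lambda-\frac{s\bar c}{\lambda z}+\sum_{n\ge2}\frac{s^n\overline{c_n^-}}{z^n},
\qquad b=\phi^+(z)=\lambda+\frac{cz}\lambda+\sum_{n\ge2}c_n^+z^n.
\]
Since $dz^*=-s\,d\bar z/\bar z^2$, we have $\theta^+=\Re\Phi$ in $\R^3$, where
\[
\Phi=\Big(a^2-\frac{sb^2}{z^2},\ -\ii\Big(a^2+\frac{sb^2}{z^2}\Big),\ \frac{2ab}z\Big)dz.
\]
The coefficients of $1/z$ in $a^2$, $sb^2/z^2$ and $ab/z$ are $-2s\bar c$, $2sc$ and $1$; the last value is equation \eqref{eq:lambda}. So $\Phi$ has the real residue $(-4s\Re c,\,4s\Im c,\,2)$, and $\theta^+$ is exact. The same computation with $(-c,\bar\lambda,\psi^-,\psi^+)$ in place of $(c,\lambda,\psi^+,\psi^-)$ shows that $\theta^-$ is exact.

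At $s=0$ we have $\lambda=1$ and $z^*=0$, so \eqref{eq:theta0} follows from \eqref{eq:data}.

Let $s=t^2>0$. The claim about the involution follows from $dz^*/z^*=-d\bar z/\bar z$. The map $(X,tU)$ is harmonic, and it is conformal because $\Phi_1^2+\Phi_2^2+s\Phi_3^2=0$. One of $z,z^*$ has modulus at most $t$, so one of $b,a$ is $1+O(t)$. Thus $\Phi$ never vanishes, and the map is an immersion. Its flux is $\Im\oint(\Phi_1,\Phi_2,t\Phi_3)$, which is \eqref{eq:flux}.
\end{proof}

\subsection{The sheets}

Let $e_k^\pm$ be the primitive of $\theta_k^\pm[s,\x]-\theta_k^\pm[0,\x]$ on $A$ that vanishes at $z=r$. Extend it to $|z|\ge r/2$, with support in $|z|<2r$, by a fixed bounded linear extension operator for $C^{2,\alpha}$. For instance, along each ray use $e(r+y)=6e(r-y)-8e(r-2y)+3e(r-3y)$, cut off before $y=r/6$. Define $F_k:\Omega_k\to T\times\R$ by
\begin{equation}\label{eq:sheet}
F_k(z)=\big(z+\chi(z-q_k)v_k,\ V_k(z)+u_k(z)\big)+e^+_{k-1}(z)+e_k^-(z-q_k).
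\end{equation}
By \eqref{eq:theta0}, the sheets fit the necks exactly:
\begin{equation}\label{eq:fit}
dF_{k+1}(z)=\theta_k^+\quad\text{and}\quad dF_k(q_k+z)=\theta_k^-\qquad\text{for }z\in A.
\end{equation}

It remains to make the sheets minimal. For a map $F=(X,U)$, put $g=|dX|^2+s\,dU^2$ and
\[
\cH(s,F)=\det g\,\Big\langle\partial_1F\times\partial_2F,\ \sum_{i,j} g^{ij}\partial_i\partial_jF\Big\rangle.
\]
This is a polynomial in $s$ and the first two derivatives of $F$. For $s=t^2>0$, $g$ is the metric induced by $f=(X,tU)$. The mean curvature vector $\Delta_gf$ is the normal part of $\sum g^{ij}\partial_i\partial_jf$, so
\begin{equation}\label{eq:mean}
\sqrt{\det g}\;\Delta_gf=\operatorname{diag}(t^2,t^2,t)\,\cH(s,F)\,\nu,
\qquad \nu=\frac{\partial_1F\times\partial_2F}{(\det g)^{3/2}}.
\end{equation}
For small $(s,\x)$, the metric $g$ of $F_k$ is close to the flat one. We must solve $\cH_k=0$ for all $k$, where $\cH_k(s,\x)=\cH(s,F_k)$.

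\begin{proposition}\label{prop:analytic}
The maps $F_k-(z,V_k)\in C^{2,\alpha}(\Omega_k)$ and $\cH_k\in C^{0,\alpha}(\Omega_k)$ depend only on $(s,x_{k-1},x_k,x_{k+1})$. The sequences they form are real-analytic functions of $(s,\x)$ near $(0,0)$, for the supremum norm over $k$.
\end{proposition}

This is proved in Section~\ref{sec:analytic}. By \eqref{eq:fit} and Proposition~\ref{prop:neck}, $\cH_k$ vanishes on $A\cup(q_k+A)$ for $s>0$, hence for all small $s$ by analyticity. Extended by zero, it belongs to
\[
B_k=\{\beta\in C^{0,\alpha}(T):\beta=0\text{ on }D\cup(q_k+D)\}.
\]
At $(s,\x)=(0,0)$, the vector $\nu$ is $n_k=(-\nabla V_k,1)$. Let
\[
B_k^0=\Big\{\beta\in B_k:\int_T\beta\,n_k=0\Big\}.
\]
This subspace is closed and has codimension at most three, so we may fix a bounded projection $\Pi_k:B_k\to B_k^0$. The next statement is proved in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:linear}
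At $s=0$, $\cH_k$ depends only on $x_k$ and vanishes at $x_k=0$. Its differential $L_k$ at that point is an isomorphism from $E_k$ onto $B_k^0$.
\end{proposition}

By Proposition~\ref{prop:finite}, the operators $L_k^{-1}\Pi_k$ are uniformly bounded. Hence
\begin{equation}\label{eq:Psi}
\Psi_k(s,\x)=x_k-L_k^{-1}\Pi_k\cH_k(s,\x)
\end{equation}
defines a smooth map $\bm\Psi=(\Psi_k)$ with $\bm\Psi(0,0)=0$ and $d_{\x}\bm\Psi(0,0)=0$. By the Implicit Function Theorem, for small $s$ the map $\bm\Psi(s,\cdot)$ has a unique fixed point $\x(s)$ in a fixed small ball. It is smooth in $s$, and $\x(s)=O(s)$. From now on $\x=\x(s)$ and $s=t^2>0$. Thus $\Pi_k\cH_k=0$ for every $k$.

\subsection{Balancing}

The remaining equations hold automatically, because all necks have the same flux.

\begin{proposition}\label{prop:balance}
For small $t$, $\cH_k=0$ for every $k$.
\end{proposition}

\begin{proof}
The boundary of $\Omega_k$ consists of a circle in neck $k-1$ and a circle in neck $k$. In the coordinate of $\theta^+$, the outward conormal points towards smaller $|z|$ on the first and towards larger $|z|$ on the second. Since \eqref{eq:flux} is independent of $k$, the two conormal integrals cancel. The Divergence Theorem and \eqref{eq:mean} give $\int_{\Omega_k}\cH_k\,\nu=0$.

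On the finite-dimensional space $\ker\Pi_k$, the map $\beta\mapsto\int\beta\,n_k$ is injective. This space contains $\cH_k$, and $\nu=n_k+O(s)$ on $\Omega_k$. Therefore
\[
\|\cH_k\|\le C\Big|\int_{\Omega_k}\cH_k\,n_k\Big|=C\Big|\int_{\Omega_k}\cH_k\,(n_k-\nu)\Big|\le Cs\|\cH_k\|.
\]
The constants are uniform by Proposition~\ref{prop:finite}, so $\cH_k=0$ once $Cs<1$.
\end{proof}

\subsection{Embeddedness}

Take a copy $\cN_k$ of $\cN$ for each $k$. Glue it to $\Omega_{k+1}$ by $z\mapsto z$ for $z\in A$, and to $\Omega_k$ by $z\mapsto q_k+z^*$ for $z^*\in A$. Call the resulting surface $\Sigma$.

By \eqref{eq:fit} and Proposition~\ref{prop:neck}, the differentials of the sheets and of the necks agree on the overlaps. The pieces form a chain with connected overlaps. Translating them one after another, we obtain a map $F=(X,U):\Sigma\to T\times\R$ such that $f=(X,tU)$ is a minimal immersion. In these charts it depends smoothly on $t$. Let $m_k$ be the point $z=t$ of $\cN_k$, normalize $f(m_0)=(p_0,0)$, and set
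\[
M_t=f(\Sigma),\qquad (p_k(t),h_k(t))=f(m_k).
\]

The circles $|z|=t$ of the necks cut $\Sigma$ into pieces $\Sigma_k\supset\Omega_k$. The gluing maps identify $\Sigma_k$ with $\{\rho\ge t\}\subset T$. In $\Sigma_k$, the points $m_{k-1}$ and $m_k$ are $t$ and $q_k+t$.

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{enumerate}
\item On $\Sigma_k$ we have $F=\mathrm{const}+(z,V_k)+\varepsilon_k$, where $\varepsilon_k:\Sigma_k\to\C\times\R$ satisfies
\[
|\varepsilon_k|\le Cs/\rho\le Ct,\qquad |d\varepsilon_k|\le Cs/\rho^2.
\]
\item Put $z=tw$ in $\cN_k$. As $t\to0$, the map $t^{-1}(f-f(m_k))$ converges smoothly on compact subsets of $\{w\ne0\}$, uniformly in $k$, to the embedded catenoid
\[
w\mapsto(w+1/\bar w-2,\ 2\log|w|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Omega_k$, (a) follows from Proposition~\ref{prop:analytic} and $\x=O(s)$. On the two annuli $t\le\rho\le r$, $dF$ is given by \eqref{eq:theta}, and its value at $(s,\x)=(0,0)$ is $d(z,V_k)$. Compared with that value, $\phi^\pm(z)$ changes by $O(s)$, $\phi^\mp(z^*)$ by $O(s/\rho)$, and $dz^*$ by $O(s/\rho^2)$. This bounds $d\varepsilon_k$, and radial integration from $\rho=r$ bounds $\varepsilon_k$.

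For (b), both $\phi^+(z)$ and $\phi^-(z^*)$ are $1+O(t)$ when $w$ stays in a compact set. So the differentials converge uniformly by \eqref{eq:theta}. The maps are harmonic, so all derivatives converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Positions and heights.}
We have $V_k=2\log\dist(z,0)-2\log\dist(z,q_k)+O(1)$. So Lemma~\ref{lem:shape}(a) gives
\begin{equation}\label{eq:step}
F(m_k)-F(m_{k-1})=\big(q_k+O(t),\ 4\log(1/t)+O(1)\big).
\end{equation}
This proves (a) and the formula for the heights in (c). In the same way, for $z\in\Sigma_k$,
\begin{equation}\label{eq:height}
U(m_{k-1})+2\log\frac{\dist(z,0)}t-C_0\ \le\ U(z)\ \le\ U(m_k)-2\log\frac{\dist(z,q_k)}t+C_0.
\end{equation}
In particular, $f$ is proper. We take $C_0\ge1$ at least as large as the constant in Lemma~\ref{lem:shape}(a).

Fix $R=8e^{C_0}$, and call $K_k=\{t/R\le|z|\le Rt\}\subset\cN_k$ the \emph{core} of the neck. For small $t$, \eqref{eq:step} and \eqref{eq:height} give
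\begin{equation}\label{eq:sep}
\begin{aligned}
&\text{on }\textstyle\bigcup_{j\le k}\Sigma_j:&& U-U(m_k)\le C_0,&&\text{and }U-U(m_k)<-C_0\text{ outside }K_k;\\
&\text{on }\textstyle\bigcup_{j>k}\Sigma_j:&& U-U(m_k)\ge -C_0,&&\text{and }U-U(m_k)>C_0\text{ outside }K_k.
\end{aligned}
\end{equation}

\emph{Injectivity.}
By Lemma~\ref{lem:shape}(b), $f$ is injective on each core for small $t$. If a point of $\Sigma_k$ and a point of $\Sigma_j$ with $j>k$ have the same image, then both lie in $K_k$ by \eqref{eq:sep}, so they coincide.

Now let $z,z'\in\Sigma_k$ have the same image. For suitable lifts to $\C$,
\[
|z-z'|\le|\varepsilon_k(z)-\varepsilon_k(z')|\le2C_0t\le Rt/4.
\]
If $\rho(z)\le Rt/2$, both points lie in the same core, so they coincide. Otherwise the segment $[z,z']$ lies in $\{\rho\ge Rt/4\}$, where $|d\varepsilon_k|\le16C_0/R^2\le1/2$. Then $|z-z'|\le\frac12|z-z'|$, so again $z=z'$. Hence $M_t$ is properly embedded. It is smooth by elliptic regularity.

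\emph{The surface is stacked.}
By \eqref{eq:sep}, the level set $\{U=U(m_k)\}$ lies in $K_k$. By Lemma~\ref{lem:shape}(b), $U-U(m_k)$ has positive derivative and changes sign along each radial segment of $K_k$. So the level set is one smooth closed curve, a radial graph over $|z|=t$. Its image has diameter $O(t)$, hence is null-homotopic.

These curves cut $\Sigma$ into pieces homeomorphic to the interiors of the $\Sigma_k$. The $k$-th piece is connected, avoids all the heights $h_j$, and has boundary at heights $h_{k-1}$ and $h_k$. So its image lies between these two heights. As this holds for every $k$, the image is all of $M_t\cap\{h_{k-1}<x_3<h_k\}$.

\emph{Convergence.}
By \eqref{eq:step} and \eqref{eq:height}, the points where $|U-U(m_k)|$ is at most a given constant lie in $\cN_k$, with $w=z/t$ in a fixed compact subset of $\C\setminus\{0\}$. So (b) follows from Lemma~\ref{lem:shape}(b).

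For (c), the $k$-th piece differs from $\Sigma_k$ only inside the cores. By Lemma~\ref{lem:shape}(a), its points over the complement of the two $\delta$-disks satisfy $\rho\ge\delta/2$. On $\{\rho\ge\delta/4\}$, the map $X$ is $C^1$-close to a translation, and $tU$ is constant up to $O(t)$ in $C^1$. This gives the required graph. Interior estimates for the minimal surface equation bound its higher derivatives by $O(t)$.
\end{proof}

\section{Convergence to TPMSs}\label{sec:tpms}

We first compare two configurations without assuming periodicity. Objects built from $\bm q'$ carry a prime, and $C_t$ denotes a constant that may depend on $t$ but not on $k$.

\begin{proposition}\label{prop:decay}
Let $\bm q,\bm q'$ satisfy the hypotheses of Theorem~\ref{thm:main}, with $q_k=q'_k$ for $k\ge0$. For small $t$ there is $P\in T\times\R$ such that
\[
\|f'-f-P\|_{C^2(\Sigma_k)}\le C_t\,(Ct^2)^k\qquad\text{for all }k\ge1.
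\]
\end{proposition}

\begin{proof}
The two configurations have the same constant $c$. So for $k\ge1$, $\Psi_k$ and $\Psi'_k$ are the same function of $(s,x_{k-1},x_k,x_{k+1})$. Its differential in $\x$ vanishes at $(0,0)$. It is therefore $O(s)$ on a ball of radius $O(s)$ containing both solutions. For $k\ge0$ put $d_k=\sup_{j\ge k}\|x_j-x'_j\|$. The fixed point equations give
\[
d_0\le Cs,\qquad d_k\le Cs\,d_{k-1}\quad(k\ge1),
\]
so $d_k\le(Cs)^{k+1}$.

For $k\ge1$ we have $\Sigma_k=\Sigma'_k$. On this domain, $df$ and $df'$ are given by the same formulas \eqref{eq:theta} and \eqref{eq:sheet}. For fixed $t$, these are Lipschitz functions of $(x_{k-1},x_k,x_{k+1})$ with values in $C^1(\Sigma_k)$. Hence
\[
\|df'-df\|_{C^1(\Sigma_k)}\le C_t\,d_{k-1}\le C_t(Cs)^k.
\]
Any two points of $\Sigma_k\subset T$ are joined in $\Sigma_k$ by a path of bounded length, so the oscillation of $f'-f$ on $\Sigma_k$ obeys the same bound. These bounds are summable when $Cs<1$, and consecutive pieces meet. So $f'-f$ tends to a constant $P$ at the stated rate.
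\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tpms}]
Let $q_{k+N}=q_k$ for all $k$. The shift by $N$ commutes with $\bm\Psi$, so $x_{k+N}=x_k$ by uniqueness of the fixed point. The induced shift $S:\Sigma\to\Sigma$ preserves $df$. Thus $f\circ S=f+\cT$ for a constant $\cT\in T\times\R$, whose vertical component is positive by \eqref{eq:step}. So $M_t$ lifts to a TPMS.

The heights $h_k$ grow linearly in $k$. By Proposition~\ref{prop:decay}, $M'_t$ therefore approaches $M_t+P$ in $C^2$, exponentially fast as $x_3\to+\infty$. In particular, $M'_t-P-n\cT$ converges to $M_t$ on compact sets as $n\to\infty$. The convergence is smooth by elliptic regularity.
\end{proof}

\section{The linearized operator}\label{sec:linear}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We omit the index $k$. At $s=0$ the terms $e^\pm$ vanish, so
\[
F=(z+Y,\ V+u),\qquad Y=\chi(z-q)v,\qquad g=|d(z+Y)|^2.
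\]
At $(u,v)=0$, the metric is flat, $\partial_1F\times\partial_2F=n$, and $\sum g^{ij}\partial_i\partial_jF=(0,\Delta V)=0$. So $\cH=0$ there, and only the variation of the last vector contributes to $L$. That variation is $(\Delta Y,\ \Delta u-2\sum\partial_iY_j\,\partial_i\partial_jV)$. Its scalar product with $n=(-\nabla V,1)$ is
\[
L(u,v)=\Delta(u-Y\cdot\nabla V)\qquad\text{on }\Omega.
\]

We remove the pole of $Y\cdot\nabla V$ at $q$ by setting
\[
w_v(z)=Y\cdot\nabla V(z)+v\cdot\nabla\gamma(z-q).
\]
The added term is harmonic away from $q$, by \eqref{eq:green}. On $D$ we have $w_v=v\cdot\nabla\gamma(z-q)$, and on $q+D$ we have $w_v=v\cdot\nabla\gamma(z)$. So $w_v$ is smooth on $T$ and belongs to $W$. Since $dG$ is even,
\begin{equation}\label{eq:wv}
L(u,v)=\Delta(u-w_v)\ \text{ on }T,\qquad \partial w_v(0)=\partial w_v(q)=dG(q)v.
\end{equation}

Let $\widehat W=\{w\in W:\partial w(0)=\partial w(q)\}/\R$. By \eqref{eq:wv}, the map $(u,v)\mapsto u-w_v$ sends $E$ to $\widehat W$. It is bijective. Indeed, given $w$, non-degeneracy determines $v$ from $dG(q)v=-\partial w(0)$. Then $u=w+w_v$, with the constant fixed by $u(0)=0$.

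Next, $\Delta$ is a bijection from $W/\R$ onto the functions in $B$ with mean zero. Since $\Delta V=4\pi(\delta_0-\delta_q)$, every $w\in W$ satisfies
\[
\int_T\Delta w\,\nabla V=4\pi\big(\nabla w(q)-\nabla w(0)\big).
\]
So $\Delta$ restricts to a bijection from $\widehat W$ onto $B^0$. Thus $L:E\to B^0$ is a bounded bijection between Banach spaces, hence an isomorphism.
\end{proof}

\section{Analytic dependence on parameters}\label{sec:analytic}

A map between real Banach spaces is analytic near $0$ if it is the sum of a series of continuous homogeneous polynomials whose norms grow at most geometrically. Such maps are smooth. They are preserved by composition and by products in a Banach algebra, such as a H\"older space.

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
By \eqref{eq:data}, the functions $\psi_k^\pm\in C^{1,\alpha}(D)$ are continuous affine functions of $(x_k,x_{k+1})$. We have
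\[
|c_n^\pm|\le r^{-n}\|\psi^\pm\|_{C^0(D)},\qquad \|z^{-n}\|_{C^{1,\alpha}(A)}\le Cn^2(2/r)^n.
\]
So for $|s|<r^2/4$, the series
\[
\kappa=\sum_{n\ge2}s^nc_n^+\overline{c_n^-}\qquad\text{and}\qquad
\overline{\psi^\pm(z^*)}=\sum_{n\ge2}s^n\overline{c_n^\pm}\,z^{-n}
\]
define analytic functions of $(s,x_k,x_{k+1})$, with values in $\C$ and in $C^{1,\alpha}(A)$ respectively. At $(s,\kappa)=(0,0)$, the root $\lambda=1$ of \eqref{eq:lambda} is simple, so $\lambda$ is analytic in $(s,\kappa)$. Hence the coefficients of $\theta_k^\pm$ are analytic with values in $C^{1,\alpha}(A)$.

Integration of exact forms and extension are bounded linear operations, so $e_k^\pm$ is analytic with values in $C^{2,\alpha}$. By \eqref{eq:sheet}, $F_k-(z,V_k)$ is then an analytic function of $(s,x_{k-1},x_k,x_{k+1})$. So is $\cH_k$, being a polynomial in $s$ and the first two derivatives of $F_k$.

These functions are determined by the triple $(q_{k-1},q_k,q_{k+1})$, which takes finitely many values by Proposition~\ref{prop:finite}. Their power series therefore obey a common geometric bound, and the sequences they form are analytic for the supremum norm.
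\end{proof}

\end{document}
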